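\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\db}{\bar{\partial}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

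\begin{document}
\title[A residue formula for Siegel-Veech constants]{A residue formula and Siegel-Veech constants for Prym eigenform loci in $\Omega\cM_3(2,2)^\odd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nguyen's formulas for the Siegel-Veech constants of Prym eigenform loci of non-square discriminant in $\Omega\cM_3(2,2)^\odd$. The proof is an integration by parts along the kernel foliation. It uses no compactification and no modular forms, and it gives the values $25/9$, $3$, $2/9$ of the constants directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}
Siegel-Veech constants record the average number of saddle connections of a given kind on the surfaces of a $\GL^+(2,\R)$-orbit closure. The orbit closures studied here are the components of McMullen's loci $\Omega E_D(2,2)^\odd$, which consist of Prym eigenforms of discriminant $D$ in genus three with two double zeros and odd spin~\cite{McM06,LN16}. Lanneau and Nguyen~\cite{LN18} showed that, for $D\geq 8$, this locus has one component if $4\mid D$, two if $D\equiv 1\,[8]$, and none if $D\equiv 5\,[8]$.

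Label the zeros $x_1,x_2$. By a \emph{family} we mean a maximal set $\sigma$ of saddle connections from $x_1$ to $x_2$ with a common period $z(\sigma)$. Its \emph{multiplicity} $|\sigma|$ is $1$, $2$ or $3$. The unit area part of each component carries an ergodic $\SL(2,\R)$-invariant probability measure $\nu$ in the Lebesgue class~\cite{EM18,EMM15}; we give the two labelings equal weight. By Veech~\cite{Vee98} and Eskin-Masur~\cite{EM01} there are finite constants $c_1,c_2,c_3$, the Siegel-Veech constants of the component, such that
\begin{equation}\label{eq:SV}
\int \#\{\sigma:\ |\sigma|=k,\ |z(\sigma)|<r\}\,d\nu=c_k\,\pi r^2\qquad\text{for all } r>0.
\end{equation}

Let $W_D(4)$, $W_D(2)$ and $W_D(0^3)$ be the projectivized loci of eigenforms of discriminant $D$ in $\Omega\cM_3(4)$, in $\Omega\cM_2(2)$, and on triples of tori (see \S\ref{subsec:prym}). Our aim is a new proof of the main theorem of~\cite{Ng25}.

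\begin{Theorem}[Nguyen \cite{Ng25}]\label{th:main}
Let $D>9$ be a non-square discriminant with $D\equiv 0,1,4\,[8]$. Put $\chi_1=\chi(W_D(4))$, $\chi_3=\chi(W_D(0^3))$, and
$$
\chi_2=\begin{cases}\chi(W_D(2))+b_D\,\chi(W_{D/4}(2)) & \text{if } 4\mid D,\\ 2\chi(W_D(2)) & \text{if } D\equiv 1\,[8],\end{cases}
\qquad
b_D=\begin{cases}0&\text{if } D/4\equiv 2,3\,[4],\\ 4&\text{if } D/4\equiv 0\,[4],\\ 3&\text{if } D/4\equiv 1\,[8],\\ 5&\text{if } D/4\equiv 5\,[8].\end{cases}
$$
Then on every component of $\Omega E_D(2,2)^\odd$,
$$
c_1=\frac{15\chi_1}{\chi_2+9\chi_3},\qquad c_2=\frac{9\chi_2}{\chi_2+9\chi_3},\qquad c_3=\frac{3\chi_3}{\chi_2+9\chi_3}.
$$
\end{Theorem}

In the sequel~\cite{Ng26}, Nguyen evaluated these quotients. He used the Euler characteristics found by Bainbridge~\cite{Bai07} and M\"oller~\cite{Mo14}, together with relations between modular forms of weight $5/2$.

\begin{Theorem}[Nguyen \cite{Ng26}]\label{th:values}
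For $D$ as above, every component of $\Omega E_D(2,2)^\odd$ has
$$
c_1=\frac{25}{9},\qquad c_2=3,\qquad c_3=\frac29.
$$
\end{Theorem}

We go in the opposite direction: we prove Theorem~\ref{th:values} directly and deduce Theorem~\ref{th:main} from it. No result of \cite{Ng25,Ng26,Bai07,Mo14} is used.

\subsection{Strategy}
The leaves of the kernel foliation are Riemann surfaces, with a relative period as local coordinate. Suppose that a function $V$ on the locus satisfies $\db V=\pi\kappa$ along the leaves, for a constant $\kappa$. Suppose also that $V$ behaves like $\rho_k/z$ when a family of multiplicity $k$ and period $z$ shrinks. Stokes' formula then suggests the relation
\begin{equation}\label{eq:res}
\kappa+\rho_1c_1+\rho_2c_2+\rho_3c_3=0.
\end{equation}
We prove~\eqref{eq:res} under the growth condition $|V|\leq C/\sys$, where $\sys$ is the length of the shortest saddle connection. The cutoff in the proof is a function of $\sys$. Closed saddle connections have constant length along the leaves, so they produce no boundary term. This is why the cusps need no analysis.

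It remains to find three such functions. The quotient of an eigenform $(X,\omega)$ by its Prym involution is an elliptic curve. In the flat coordinate $u$ of that curve, write $\omega=au^2(1+pu+qu^2+\cdots)\,du$ near $x_1$. Our functions are
$$
\frac{p^3}{a},\qquad \frac{pq}{a},\qquad -\frac{1}{4a}\int_X(2\wp'+3p\,\wp)\,|\omega|^2.
$$
The growth condition follows from Koebe's one-quarter theorem, and the residues are read off from three rational functions. The resulting relations are
$$
c_1+5c_2=80c_3,\qquad 9c_1+25c_2=450c_3,\qquad c_2=3.
$$

\subsection{Remarks and related works}\hfill
\begin{itemize}
\item[(i)] The only earlier proof of Theorem~\ref{th:main} that we know is the one in~\cite{Ng25}. It computes the volume of the locus by intersection theory, as Bainbridge did in genus two~\cite{Bai10}. This requires a compactification by admissible covers, a classification and local study of eleven boundary strata, and the extension of a $(2,2)$-form to a closed current. For odd $D$ it also requires an identity proved with a modular form of weight $7/2$. Sections~\ref{sec:residue} and~\ref{sec:functions} replace all of these steps.

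\item[(ii)] We keep two ingredients of~\cite{Ng25}: the use of the quotient elliptic curve, and the three meromorphic differentials of~\cite[\S6.2]{Ng25}. The surgeries in \S\ref{sec:collapse} are those of \cite{KZ03,EMZ03,LN16}. The idea of expressing the integral~\eqref{eq:SV} as a boundary volume is due to Eskin, Masur and Zorich~\cite{EMZ03}. We include proofs in the form we need.

\item[(iii)] A Siegel-Veech constant arises as the boundary term of an integration by parts in the work of Eskin, Kontsevich and Zorich~\cite{EKZ14}. They integrate along $\SL(2,\R)$-orbits and obtain the area constant of cylinders. Formula~\eqref{eq:res} is a more elementary counterpart for the kernel foliation.

\item[(iv)] In~\cite{Ng25} the numbers $b_D$ are found from explicit prototypes; see~\cite{GP24} for the orbits of marked Weierstrass points. We obtain them by reducing real multiplication modulo $2$, a device that also underlies McMullen's spin invariant~\cite{McM05}.
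\end{itemize}

\subsection{Outline}
Section~\ref{sec:prym} fixes the definitions and the measure. In \S\ref{sec:collapse} we parametrize the surfaces with a marked family, and in \S\ref{sec:weierstrass} we account for the numbers $b_D$. The residue formula is proved in \S\ref{sec:residue}, and its hypotheses are checked for our three functions in \S\ref{sec:functions}. Both theorems are deduced in \S\ref{sec:SV}.

\subsection{Notation and convention}
We fix $D$ as in Theorem~\ref{th:main}, and view the order $\cO_D$ as a subring of $K=\Q(\sqrt D)\subset\R$. Euler characteristics are orbifold ones, with $\chi(\Hbb/\SL(2,\Z))=-1/6$. Haar measure is scaled so that $\SL(2,\R)/\SL(2,\Z)$ has volume $1/6$. We write $|\omega|^2$ for the flat area form. The value of the constant $C$ may change from line to line.

\section{Prym eigenform loci}\label{sec:prym}

\subsection{Prym eigenforms}\label{subsec:prym}
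Let $(X,\omega)$ be a translation surface, possibly disconnected, with a holomorphic involution $\tau$ such that $\tau^*\omega=-\omega$. Assume that the anti-invariant lattice $L=H_1(X,\Z)^-$ has rank four. Then $(X,\omega)$ is a \emph{Prym eigenform of discriminant $D$} if the following holds.
\begin{itemize}
\item[$(*)$] The field $K$ acts on $L\otimes\Q$ by maps that are self-adjoint for the intersection form, with $\omega(\lambda\beta)=\lambda\,\omega(\beta)$ for all $\lambda\in K$ and $\beta\in L$, and $\{\lambda\in K:\lambda L\subset L\}=\cO_D$.
\end{itemize}
This agrees with the definition in~\cite{McM06}. Indeed the action on the Prym variety is automatically holomorphic: its eigenspaces in $H^1(X,\R)^-$ are the complex line spanned by $\mathrm{Re}\,\omega,\mathrm{Im}\,\omega$ and the symplectic complement of that line. We need four loci of eigenforms.
\begin{itemize}
\item In $\Omega E_D(2,2)^\odd$ the genus is three and $\tau$ exchanges two double zeros (see \cite[\S2.2]{LN18}). Here $\tau$ has four fixed points and $X/\tau$ is a torus.
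\item In $\Omega E_D(4)$ the genus is three and $\omega$ has a single zero.
\item In $\Omega E_D(2)$ the genus is two, $\omega$ has a single zero, and $\tau$ is the hyperelliptic involution.
\item In $\Omega E_D(0^3)$ the surface is a union of three flat tori, each with a marked point. The involution preserves one pointed torus and exchanges the other two.
\end{itemize}
The quotients of the last three by $\C^*$ are $W_D(4)$, $W_D(2)$ and $W_D(0^3)$.

\begin{Lemma}\label{lm:inj}
Let $(X,\omega)$ be a connected eigenform of genus two or three and non-square discriminant. Then $\omega:L\to\C$ is injective, and a translation automorphism of $X$ with a fixed point is trivial.
\end{Lemma}
\begin{proof}
The map $\omega$ is $K$-linear on the $K$-plane $L\otimes\Q$. Its image is not contained in a real line, so it is injective. The quotient of $X$ by a translation automorphism therefore has a period group of rank at least four, and so has genus at least two. By Riemann-Hurwitz the quotient map is unramified.
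\end{proof}

In particular $\tau$ is determined by $\omega$ in the first three loci, since two choices differ by a translation automorphism fixing the zeros.

\subsection{Affine structure and measure}\label{subsec:affine}
Let $\cE$ be the space of unit area surfaces in $\Omega E_D(2,2)^\odd$ with labeled zeros. By Lemma~\ref{lm:inj} they have no automorphisms. By~\cite{McM06} (see also \cite[\S2.3]{LN18}), $\cE$ is closed in the stratum, and near any point $(X_0,\omega_0)$ it has local coordinates
$$
(A,t)\in\SL(2,\R)\times\C.
$$
Here the absolute periods are those of $A\cdot\omega_0$, and $t$ is a \emph{relative period}, that is, the integral of $\omega$ along a path from $x_1$ to $x_2$. Coordinate changes have the form $(A,t)\mapsto(AA_0,t+At_0)$. So the following are globally defined on $\cE$:
$$
\mu=\text{Haar}\times\text{Lebesgue},\qquad \db=\partial/\partial\bar t.
$$
Since $-\mathrm{Id}$ swaps the labels, the components of $\cE$ correspond to those of $\Omega E_D(2,2)^\odd$. The measure $\mu$ is invariant, so by ergodicity it is a constant multiple of $\nu$ on each component. Thus $0<\mu(\cE)<\infty$.

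Call $X\in\cE$ \emph{generic} if no relative period
\begin{itemize}
\item is a real multiple of an absolute period, or
\item has the same modulus as an absolute period or as a different relative period.
\end{itemize}
For fixed $A$ this excludes countably many lines and circles in the $t$-plane. Hence almost every surface is generic.

\section{Collapsing saddle connections}\label{sec:collapse}
The goal of this section is Proposition~\ref{prop:unfold}, which describes a surface with a marked family in terms of a simpler surface and the period of the family.

\subsection{Local models}
Consider the following odd rational functions, and put $z_k=w_k(-1)-w_k(1)$.
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
k & w_k & dw_k & z_k & \text{orders of the poles of } w_k\\ \hline
1 & \dfrac{x^5}{5}-\dfrac{2x^3}{3}+x & (x^2-1)^2\,dx & -\dfrac{16}{15} & 5\\
2 & \dfrac{x^3}{3}-2x-\dfrac1x & \dfrac{(x^2-1)^2}{x^2}\,dx & \dfrac{16}{3} & 3,\ 1\\
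3 & \dfrac{x(x^2+3)}{3(3x^2+1)} & \dfrac{(x^2-1)^2}{(3x^2+1)^2}\,dx & -\dfrac23 & 1,\ 1,\ 1
\end{array}
$$
For $z\in\C^*$ let $w_{k,z}=(z/z_k)\,w_k$, and let $I_z$ be the segment $[-z/2,z/2]$. The map $w_{k,z}$ has degree $6-k$, and its finite critical values are the endpoints of $I_z$. Over $\C\setminus I_z$ it is a union of cyclic coverings whose degrees are the orders of the poles.

\subsection{Opening a boundary surface}\label{subsec:open}
We define three spaces of unit area surfaces $Y$ with an involution and marked points.
\begin{itemize}
\item $\cB_1$ is the unit area part of $\Omega E_D(4)$, with the zero marked.
\item $\cB_3$ is the unit area part of $\Omega E_D(0^3)$.
\item $\cB_2$ consists of surfaces $Y\in\Omega\cM_2(2)$, marked at the zero $y_0$ and at another Weierstrass point $y_1$, for which the lattice
$$
L_\gamma=\{\beta\in H_1(Y,\Z):\ \langle\beta,\gamma\rangle\text{ is even}\}
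$$
satisfies $(*)$. Here $\gamma$ is the closed curve lying over a simple arc from $y_0$ to $y_1$ in the sphere $Y/\tau$ that avoids the other branch points.
\end{itemize}
In each case $Y$ is locally determined by its periods on the rank four lattice, and an action of $K$ prescribes these periods up to $\SL(2,\R)$. So $\cB_k$ is a countable union of $\SL(2,\R)$-orbits, which we equip with Haar measure. The stabilizers are discrete, and they contain $-\mathrm{Id}$ because of the involution. By Gauss-Bonnet,
\begin{equation}\label{eq:vol13}
\vol(\cB_1)=-\chi_1,\qquad \vol(\cB_3)=-\chi_3.
\end{equation}

The infinite flat cones tangent to $Y\in\cB_k$ at its marked points form a covering of $\C$ branched only over $0$. Their degrees are the orders of the poles of $w_k$. A \emph{gluing} for $(Y,z)$ is an isomorphism over $\C\setminus I_z$ between this covering and $w_{k,z}$ that carries $\tau$ to $x\mapsto -x$. By dilation, the set of gluings depends only on $Y$ and $\arg z$.

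On a cyclic covering of odd degree, exactly one involution lifts $w\mapsto -w$. Hence there are five gluings if $k=1$ and three if $k=2$; in these cases $Y$ has no automorphisms by Lemma~\ref{lm:inj}. If $k=3$ there are two gluings, and they differ by the automorphism of $Y$ that swaps the two isomorphic tori. Up to isomorphism the number of gluings is therefore
$$
n_1=5,\qquad n_2=3,\qquad n_3=1.
$$
Let $\cS_k$ be the set of isomorphism classes of triples $s=(Y,\theta,\text{gluing})$, where $Y\in\cB_k$ and $e^{i\theta}$ is not a real multiple of an absolute period of $Y$. It is a full measure subset of an $n_k$-fold covering of $\cB_k\times\R/2\pi\Z$. It thus carries a measure $m$ with
\begin{equation}\label{eq:mass}
m(\cS_k)=2\pi\, n_k\vol(\cB_k).
\end{equation}

Let $s\in\cS_k$, $r>0$ and $z=re^{i\theta}$. Twice the period of a segment between marked points is an absolute period, so no such segment is parallel to $z$. The segments of period $\pm z/2$ leaving the marked points therefore form disjoint embedded stars. If $R$ is a thin round neighborhood of $I_z$, the part of the cones lying over $R$ embeds in $Y$ as a neighborhood of these stars. We use the gluing to replace it by $w_{k,z}^{-1}(R)$, equipped with the form $dw_{k,z}$.

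We call the result $X(s,r)$ the \emph{opening} of $Y$. It does not depend on $R$. It is a connected surface of unit area, with double zeros $x_1,x_2$ at $x=1,-1$ and an involution exchanging them. It comes with a family $\sigma(s,r)$ of period $z$.

\begin{Proposition}\label{prop:unfold}
The surface $X(s,r)$ belongs to $\cE$, and $\sigma(s,r)$ has multiplicity $k$. For every non-negative or integrable function $F$ of a surface and a family,
$$
\int_\cE\ \sum_{|\sigma|=k}F(X,\sigma)\,d\mu=\int_{\cS_k}\int_0^\infty F\big(X(s,r),\sigma(s,r)\big)\,r\,dr\,dm(s).
$$
\end{Proposition}

\subsection{The inverse construction}
Let $X\in\cE$ be generic, and let $\sigma$ be a family of multiplicity $k$ and period $z$. By genericity every saddle connection parallel to $z$ belongs to $\sigma$. So the three segments $\alpha_1,\alpha_2,\alpha_3$ of period $z$ leaving $x_1$, numbered counterclockwise, form an embedded graph $G$ together with their images under $\tau$.

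\begin{Lemma}\label{lm:model}
For thin $R$ there is a unique isomorphism from $w_{k,z}^{-1}(R)$ onto a neighborhood $N$ of $G$ that respects the forms and the involutions and sends $1$ to $x_1$.
\end{Lemma}
\begin{proof}
The involution permutes the saddle connections of $\sigma$ and reverses their orientations. Suppose that two of them are invariant. They form a simple closed curve whose class lies in $L$ and has period zero. By Lemma~\ref{lm:inj} this curve separates $X$. Since $\tau$ reverses the curve, it exchanges the two sides, which is impossible in odd genus.

The coincidences $\alpha_i=\tau(\alpha_j)$ therefore define an involution of a $k$-element subset of $\Z/3$ with at most one fixed point. For each $k$ there are three such patterns, and rotation of $\Z/3$ permutes them simply transitively. All edges of $G$ have length $|z|$, and consecutive edges at a zero make an angle $2\pi$. So the pattern determines $N$ up to unique isomorphism.

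It remains to see that the graph $w_{k,z}^{-1}(I_z)$ has such a pattern. It is connected, since its complement in $\Pb^1$ is a union of discs. It has $6-k$ edges, the vertices $\pm1$ have valence three, and the other vertices have valence one. So exactly $k$ edges join $1$ to $-1$. An invariant edge contains a fixed point of $x\mapsto -x$. Since $\infty$ is a pole, at most one edge is invariant.
\end{proof}

We \emph{collapse} $\sigma$ by replacing $N$ with the covering of $R$ that agrees with $N$ over $R\setminus I_z$ and is branched only over $0$. We mark the points over $0$. This gives a surface $Y$ with an involution and a gluing, whose opening is $X$. Every component of $Y$ contains a marked point.

\begin{Lemma}\label{lm:type}
If $k=1$, then $Y\in\Omega\cM_3(4)$. If $k=2$, then $Y\in\Omega\cM_2(2)$, and the marked points are the zero and another Weierstrass point. If $k=3$, then $Y$ consists of three tori, two of which are exchanged by $\tau$.
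\end{Lemma}
\begin{proof}
The case $k=1$ is clear.

If $k=2$, then $\tau$ has no fixed point in $N$ and fixes both marked points. So it has six fixed points on $Y$. The component containing the point of angle $6\pi$ has genus two. There $\tau$ is the hyperelliptic involution, because the two involutions agree near the zero. This component thus contains all six fixed points, hence both marked points, and it equals $Y$.

If $k=3$, write $\sigma=\{\sigma_0,\sigma_1,\sigma_2\}$ with $\sigma_0$ invariant. The class $\sigma_1+\sigma_2-2\sigma_0$ lies in $L$ and has period zero, so it vanishes. Hence $\sigma_1-\sigma_2=2(\sigma_1-\sigma_0)$. The class of a simple closed curve is primitive or zero, so all the classes $\sigma_i-\sigma_j$ vanish. The three boundary curves of the pair of pants $N$ are therefore separating. So $Y$ has three components, none of which has a zero.
\end{proof}

\begin{Lemma}\label{lm:homology}
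Let $Y$ be any surface of the shape described in Lemma~\ref{lm:type}, and let $X$ be an opening of $Y$. Then $H_1(X,\Z)^-$ is identified with $H_1(Y,\Z)^-$ if $k=1,3$, and with $L_\gamma$ if $k=2$. The identification preserves periods and intersection numbers.
\end{Lemma}
\begin{proof}
If $k=1,3$, the surgery replaces planar pieces with separating boundary curves by other such pieces. It does not change $H_1$.

If $k=2$, then $N$ is a non-separating annulus whose core $\beta_0$ satisfies $\tau_*\beta_0=\beta_0$. So $H_1(X,\Z)^-$ lies in $\beta_0^\perp=H_1(Y^*,\Z)$, where $Y^*=Y\setminus\{y_0,y_1\}$. Let $\ell:H_1(Y^*,\Z)\to\Z$ be the winding number in $Y^*/\tau\simeq\C^*$, oriented so that $\ell(\beta_0)=2$. Then $\beta+\tau_*\beta=\ell(\beta)\beta_0$, so $H_1(X,\Z)^-=\ker\ell$.

The surjection $H_1(Y^*,\Z)\to H_1(Y,\Z)$ has kernel $\Z\beta_0$. It therefore maps $\ker\ell$ isomorphically onto the set of classes for which $\ell$ is even. Finally $\ell(\beta)\equiv\langle\beta,\gamma\rangle\,[2]$, as both count the crossings with $\gamma$.
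\end{proof}

\subsection*{Proof of Proposition~\ref{prop:unfold}}
By Lemmas~\ref{lm:type} and~\ref{lm:homology}, opening leads from $\cB_k$ to $\cE$, and collapsing leads from $\cE$ to $\cB_k$. The multiplicity of $\sigma(s,r)$ was computed in the proof of Lemma~\ref{lm:model}. By the uniqueness in that lemma, the two operations are inverse bijections once we discard the null sets where $X$ is not generic.

Opening is defined and continuous on the open set of data for which the stars are embedded. It preserves the periods on the rank four lattice and creates the relative period $z$. In the local coordinates $(A,z)$ and $(A,t)$ it is therefore the identity, so it preserves measure. \qed

\medskip

For fixed $s$ the path $r\mapsto X(s,r)$ stays in one component of $\cE$. Given a component $\cN$, let $\cS_k(\cN)$ be the set of $s$ that lead to $\cN$. Take for $F$ the indicator of $\{X\in\cN,\ |z(\sigma)|<1\}$ and compare with~\eqref{eq:SV}. This gives

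\begin{Corollary}\label{cor:mass}
We have $m(\cS_k(\cN))=2\pi\, c_k(\cN)\,\mu(\cN)<\infty$.
\end{Corollary}

\subsection{Small openings}\label{subsec:small}
Fix $s\in\cS_k$. Choose $\delta>0$ so that the closed discs of radius $\delta$ about the marked points of $Y$ are embedded and disjoint. For $r<\delta$ we may take $R=\{|w|<\delta\}$. Then $X(s,r)$ is the union of the complement of these discs in $Y$ and the domain
$$
N_r=\{x\in\Pb^1:\ |w_k(x)|<\delta|z_k|/r\},\qquad\text{on which}\quad \omega=\frac{z}{z_k}\,dw_k.
$$
A saddle connection contained in $N_r$ has period $\pm z$. Any other has length at least $2\delta-r>r$. Hence
\begin{equation}\label{eq:sys}
\sys(X(s,r))=r\qquad\text{for } r<\delta.
\end{equation}

\section{Weierstrass curves in the boundary}\label{sec:weierstrass}
This section is needed for Theorem~\ref{th:main} only. We will show

\begin{Proposition}\label{prop:B2}
We have $\vol(\cB_2)=-\chi_2$.
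\end{Proposition}

Let $Y\in\Omega\cM_2(2)$ and $H=H_1(Y,\Z)$. Since $L_\gamma\otimes\Q=H\otimes\Q$, every point of $\cB_2$ lies over some $\Omega E_{D'}(2)$ with $\Q(\sqrt{D'})=K$. So let $Y\in\Omega E_{D'}(2)$, and write $\cO_{D'}=\Z[T]$. By self-adjointness, $\langle\lambda\beta,\beta\rangle=0$ for all $\lambda\in K$ and $\beta\in H$.

\begin{Lemma}\label{lm:order}
The order $\{\lambda\in K:\lambda L_\gamma\subset L_\gamma\}$ has discriminant $D'$ if $\gamma$ is an eigenvector of $T$ in $H/2H$, and discriminant $4D'$ otherwise.
\end{Lemma}
\begin{proof}
Write $H=L_\gamma+\Z\beta$, and suppose that $\lambda L_\gamma\subset L_\gamma$. Then $\langle\lambda\beta,L_\gamma\rangle=\langle\beta,\lambda L_\gamma\rangle\subset\Z$ and $\langle\lambda\beta,\beta\rangle=0$. Since $H$ is unimodular, $\lambda\beta\in H$, and so $\lambda\in\Z[T]$. On the other hand $2T$ preserves $L_\gamma$, because $2H\subset L_\gamma$. The order is thus $\Z[T]$ or $\Z[2T]$. It is $\Z[T]$ exactly when $T$ preserves the hyperplane $\gamma^\perp\subset H/2H$. By self-adjointness this means that $\gamma$ is an eigenvector.
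\end{proof}

\begin{Lemma}\label{lm:count}
Let $e(D')$ be the number of choices of $y_1$, out of five, for which $\gamma$ is an eigenvector of $T$ in $H/2H$. Then $e(D')=1$ if $4\mid D'$, $e(D')=2$ if $D'\equiv1\,[8]$, and $e(D')=0$ if $D'\equiv5\,[8]$.
\end{Lemma}
\begin{proof}
Classically, $H/2H$ is the group of even sets of Weierstrass points modulo complement, and the intersection form is the parity of the intersection of two sets. The non-zero vectors are the fifteen pairs, and $\gamma$ is the pair $\{y_0,y_1\}$. The non-zero vectors of an isotropic plane are three disjoint pairs. Those of a symplectic plane are the three pairs in a triple, and the orthogonal plane comes from the complementary triple.

Modulo $2$ the map $T$ is not scalar, since no $(T-n)/2$ with $n\in\Z$ preserves $H$. Its rank is even, since the form $\langle T\cdot,\cdot\rangle$ is alternating. We now work modulo $2$.

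If $4\mid D'$, we may choose $T$ with $T^2=0$. The eigenvectors then fill the isotropic plane $\ker T=\mathrm{im}\,T$, and exactly one of its pairs contains $y_0$. If $D'\equiv1\,[8]$, then $T^2=T$. The eigenspaces are two orthogonal symplectic planes, and exactly two of their six pairs contain $y_0$. If $D'\equiv5\,[8]$, then $T^2+T+1=0$ and there is no eigenvector.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:B2}}
By the two lemmas, and since $Y$ has no translation automorphisms, $\cB_2$ covers the unit area part of $\Omega E_D(2)$ with degree $e(D)$. If $D/4$ is a discriminant, the rest of $\cB_2$ covers the unit area part of $\Omega E_{D/4}(2)$ with degree $5-e(D/4)=b_D$. Otherwise there is nothing more. We conclude by Gauss-Bonnet. \qed

\section{A residue formula along the kernel foliation}\label{sec:residue}

\begin{Theorem}\label{th:residue}
Let $V:\cE\to\C$ be measurable, and smooth in the coordinate $t$. Suppose that there are constants $C,\kappa,\rho_1,\rho_2,\rho_3$ such that
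\begin{itemize}
\item[(a)] $|V|\leq C/\sys$;
\item[(b)] $\db V=\pi\kappa$;
\item[(c)] for each $k$ and each $s\in\cS_k$, we have $z\,V(X(s,r))\to\rho_k$ as $r\to0$, where $z=re^{i\theta}$.
\end{itemize}
Then $\kappa+\rho_1c_1+\rho_2c_2+\rho_3c_3=0$ on every component $\cN$ of $\cE$.
\end{Theorem}
\begin{proof}
For $\eps>0$ put
$$
\phi_\eps=\min\big(1,\ \max(0,\ \sys^2/\eps^2-1)\big).
$$
Locally $\sys$ is the minimum of the moduli of finitely many periods, so $\phi_\eps$ is locally Lipschitz. It has compact support, because $\cE$ is closed and the set $\{\sys\geq\eps\}$ is compact in the unit area stratum (Masur's criterion, see~\cite{MT02}). A compactly supported Lipschitz function $f$ on $\C$ satisfies $\int\db f=0$. By a partition of unity and Fubini's theorem, $\int_\cN\db(\phi_\eps V)\,d\mu=0$. With (b), this reads
\begin{equation}\label{eq:parts}
\pi\kappa\int_\cN\phi_\eps\,d\mu+\int_\cN V\,\db\phi_\eps\,d\mu=0.
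\end{equation}
The first term tends to $\pi\kappa\,\mu(\cN)$ as $\eps\to0$.

At a generic surface there are two possibilities. If all the shortest saddle connections are closed, then $\sys$ is locally independent of $t$, and $\db\phi_\eps=0$. Otherwise they form a single family, of period $z$ say. Then $\sys=|z|$ nearby, and $z-t$ does not depend on $t$. So $\db\phi_\eps=z/\eps^2$ if $\eps<|z|<\sqrt2\,\eps$, and $\db\phi_\eps=0$ if $|z|$ lies outside $[\eps,\sqrt2\,\eps]$. By Proposition~\ref{prop:unfold}, the second term of~\eqref{eq:parts} equals
$$
\sum_{k=1}^3\int_{\cS_k(\cN)}\left(\frac1{\eps^2}\int_\eps^{\sqrt2\,\eps}\mathbf 1_{\{\sys(X(s,r))=r\}}\;z\,V(X(s,r))\;r\,dr\right)dm(s).
$$
By (a), the quantity in parentheses has modulus at most $C/2$. By (c) and~\eqref{eq:sys}, it tends to $\rho_k/2$ for every $s$. By dominated convergence and Corollary~\ref{cor:mass}, the sum tends to $\pi\,\mu(\cN)\sum_k\rho_kc_k$.
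\end{proof}

\section{Three functions on the eigenform locus}\label{sec:functions}
Let $(X,\omega)\in\Omega E_D(2,2)^\odd$ have labeled zeros. Write $E=X/\tau=\C/\Lambda$, with the origin at the image of the zeros. The coordinate $u$ of $\C$ is a local coordinate on $X$ at $x_1$, and there
$$
\omega=a\,u^2(1+pu+qu^2+\cdots)\,du,\qquad a\neq0.
$$
Let $\wp$ be the Weierstrass function of $\Lambda$, and regard
$$
g=-\frac{2\wp'+3p\,\wp}{4a}=\frac{1}{au^3}+O(u^{-2})
$$
as a $\tau$-invariant function on $X$. Its only poles are $x_1$ and $x_2$. Define
$$
V_1=\frac{p^3}{a},\qquad V_2=\frac{pq}{a},\qquad V_3=\int_Xg\,|\omega|^2.
$$
Replacing $u$ by $\lambda u$ divides $a,p,q,\wp,\wp'$ by $\lambda^3,\lambda,\lambda^2,\lambda^2,\lambda^3$ respectively. So $g,V_1,V_2$ do not depend on the choice of $u$. Replacing $\omega$ by $\lambda\omega$ divides all three by $\lambda$. The integral $V_3$ converges by Lemma~\ref{lm:bound} below. Our goal in this section is

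\begin{Proposition}\label{prop:functions}
The functions $V_1,V_2,V_3$ satisfy the hypotheses of Theorem~\ref{th:residue}, with the following constants.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & \kappa & \rho_1 & \rho_2 & \rho_3\\ \hline
V_1 & 0 & 4/15 & 4/3 & -64/3\\
V_2 & 0 & 2/5 & 10/9 & -20\\
V_3 & 1 & 0 & -1/3 & 0
\end{array}
$$
\end{Proposition}

We will use one estimate on lattices. If the non-zero vectors of $\Lambda$ have length at least $1/2$, then a disc of radius $M\geq1/2$ contains at most $CM^2$ lattice points. Summing over dyadic annuli gives
\begin{equation}\label{eq:tail}
\sum_{\lambda\in\Lambda,\ |\lambda|\geq M}|\lambda|^{-3}\leq C/M,
\end{equation}
with an absolute constant. For $u$ in a bounded set, this controls the terms with $|\lambda|\geq2|u|$ in the series for $\wp$ and $\wp'$.

\subsection{Growth}

\begin{Lemma}\label{lm:bound}
Let $d$ denote the flat distance to $\{x_1,x_2\}$. There is an absolute constant $C$ such that
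$$
|V_1|,\ |V_2|\leq\frac{C}{\sys},\qquad |g|\leq\frac{C}{\min(\sys,d)}.
$$
On $\cE$ we also have $|V_3|\leq C/\sys$.
\end{Lemma}
\begin{proof}
The displayed inequalities are scale invariant, so assume that $\sys=2$. The open disc of radius $1$ about $x_1$ is then an embedded cone. We identify it with $\{|\zeta|<1\}$, where $\omega=d(\zeta^3)$. It is disjoint from its image under $\tau$, so it embeds in $E$. Hence $u$ is a univalent function of $\zeta$. We scale it so that $u=\zeta+O(\zeta^2)$, which gives $a=3$.

By Koebe's one-quarter theorem~\cite[Ch.~2]{Dur83}, the image of $u$ contains the disc $\Delta=\{|u|<1/4\}$. The inverse function satisfies $|\zeta|<1$ on $\Delta$. So Cauchy's estimates bound $p$ and $q$, hence $V_1$ and $V_2$, and Schwarz's lemma gives $|\zeta|\leq4|u|$.

Since $\Delta$ embeds in $E$, the non-zero vectors of $\Lambda$ have length at least $1/2$. By~\eqref{eq:tail}, the functions $\wp-u^{-2}$ and $\wp'+2u^{-3}$ are bounded on $\Delta$ by an absolute constant. Therefore $|g|\leq C|u|^{-3}\leq 64C|\zeta|^{-3}=64C/d$ on $\Delta$. By the maximum principle $|g|\leq64C$ on the rest of $E$.

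Finally, let $X$ have unit area. The integral of $1/d$ over $\{d<\sys/2\}$ is $6\pi\,\sys$, so $|V_3|\leq C(1/\sys+\sys)$. The same region has area $\frac32\pi\,\sys^2\leq1$, so $\sys\leq1$ and the last bound follows.
\end{proof}

\subsection{Derivative along the leaves}

\begin{Lemma}\label{lm:dbar}
In each chart $(A,t)$, the functions $V_1$, $V_2$ and $V_3-\pi\bar t$ are holomorphic in $t$.
\end{Lemma}
\begin{proof}
Fix $X\in\cE$, and translate $t$ so that $X$ corresponds to $t=0$. A small disc about $x_1$ is the case $t=0$ of
$$
U_t=\{(\zeta,w):\ \zeta^3=w+t/2,\ |w|<\delta\},\qquad\omega=dw.
$$
For small $t$, replace $U_0$ by $U_t$, identifying their boundary collars by means of $w$. Do the same on $\tau(U_0)$, where the form is $-dw$. This keeps the absolute periods and moves the zeros by $-t/2$ and $t/2$. The result is thus the surface $X_t$ with coordinate $t$.

The pointed tori $X_t/\tau$ form a holomorphic family, so $du$ can be chosen to depend holomorphically on $t$. Then $\Lambda$, $a$, $p$, $q$ are holomorphic in $t$, and so are $V_1$ and $V_2$. The same holds for $g$ on the unchanged part of the surface, and hence for its integral over that part.

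On $U_t$ the function $\zeta^3g$ is holomorphic in $(\zeta,t)$. It equals $1/3$ at $\zeta=0$, because $\zeta^3=au^3/3+O(u^4)$. Summing $g$ over the three points above $w$ kills the terms in $\zeta^{-2}$ and $\zeta^{-1}$. The sum is therefore $(w+t/2)^{-1}$ plus a holomorphic function of $(w,t)$. The mean of $(w+t/2)^{-1}$ on a circle centered at $0$ is $2/t$ if the radius is less than $|t|/2$, and $0$ if it is greater. Hence
$$
\int_{|w|<\delta}\frac{|dw|^2}{w+t/2}=\frac{\pi|t|^2}{4}\cdot\frac2t=\frac{\pi\bar t}{2}.
$$
The disc $\tau(U_t)$ contributes the same amount, so $V_3-\pi\bar t$ is holomorphic.
\end{proof}

\subsection{Residues}
Fix $s\in\cS_k$ and consider $X=X(s,r)$ as $r\to0$. The domains $N_r$ of \S\ref{subsec:small} exhaust the complement of the poles of $w_k$. The coordinate $v$ in the table below identifies the quotient of this complement by $x\mapsto-x$ with
$$
\C\quad(k=1),\qquad \C/\pi i\Z\quad(k=2),\qquad \C\setminus\{1/3\}\quad(k=3).
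$$
Near $x=1$, where $v=0$, we expand $dw_k=a_kv^2(1+p_kv+q_kv^2+\cdots)\,dv$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c|c|c}
k & v & dw_k/dv & z_k/a_k & p_k & q_k\\ \hline
1 & x^2-1 & \frac12v^2(1+v)^{-1/2} & -32/15 & -1/2 & 3/8\\
2 & \log x & 4e^v\sinh^2v & 4/3 & 1 & 5/6\\
3 & \frac{x^2-1}{3x^2+1} & 2v^2(1+v)^{-1/2}(1-3v)^{-3/2} & -1/3 & 4 & 15
\end{array}
\end{equation}
We scale the coordinate $u$ of $E$ so that $u=v+O(v^2)$.

\begin{Lemma}\label{lm:limit}
As $r\to0$ we have $u\to v$, locally uniformly on $\C$ (on $\C\setminus\{1/3\}$ if $k=3$). Moreover, locally uniformly away from the poles,
$$
\wp\to v^{-2}\quad(k=1,3),\qquad\qquad \wp\to\sinh^{-2}v+\tfrac13\quad(k=2).
$$
\end{Lemma}
\begin{proof}
Let $\Omega_r$ be the domain of the $v$-plane lying over $N_r/\tau\subset E$.
\begin{itemize}
\item If $k=1$, then $N_r/\tau$ is a disc.
\item If $k=2$, it is an annulus with universal cover $\Omega_r$. It does not separate $E$, since $Y$ is connected, so it is essential.
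\item If $k=3$, it is an annulus whose boundary curve near $v=1/3$ bounds a disc in $E$. That disc is the quotient by $\tau$ of the invariant torus of $Y$ with a neighborhood of its marked point removed.
\end{itemize}
In all cases the inclusion into $E$ lifts to a univalent function $u:\Omega_r\to\C$, with $u(0)=0$ and $u'(0)=1$. By Koebe's distortion theorem~\cite[Ch.~2]{Dur83}, applied along chains of discs, the univalent functions so normalized on a fixed domain form a compact family. So along any sequence $r\to0$, a subsequence converges to a univalent function on $\C$, or on $\C\setminus\{1/3\}$.

If $k=3$, then $u$ extends holomorphically to the disc just described. By the maximum principle, $|u|$ is bounded on $\Omega_r\cap\{|v|\leq1\}$ by its maximum on $|v|=1$. So the limit has a removable singularity at $1/3$. In every case the limit is entire and univalent, hence equal to $v$.

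It follows that $u(\Omega_r)$, with its hole filled in if $k=3$, contains any given disc when $r$ is small. The only lattice point in this domain is $0$ if $k=1,3$. If $k=2$, the lattice points in it are the multiples of $u(\pi i)$, and $u(\pi i)\to\pi i$. All other lattice points thus go to infinity. By~\eqref{eq:tail} we may pass to the limit in the Weierstrass series. This gives $v^{-2}$ if $k=1,3$, and if $k=2$ it gives
$$
\sum_{n\in\Z}\frac1{(v-n\pi i)^2}-\sum_{n\neq0}\frac1{(n\pi i)^2}=\frac1{\sinh^2v}+\frac13.
$$
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:functions}}
Conditions (a) and (b) follow from Lemmas~\ref{lm:bound} and~\ref{lm:dbar}. For (c), recall that $\omega=(z/z_k)\,dw_k$ on $N_r$. Lemma~\ref{lm:limit} gives $z/a\to z_k/a_k$, $p\to p_k$ and $q\to q_k$. Hence
$$
zV_1\to\frac{z_k}{a_k}\,p_k^3,\qquad zV_2\to\frac{z_k}{a_k}\,p_kq_k,
$$
and~\eqref{eq:table} gives the first two rows of the proposition. In the same way, $zg$ converges locally uniformly away from its poles to $g_k$, where
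$$
g_1=-\frac{4(8+3v)}{15v^3},\qquad g_2=\frac{4\cosh v}{3\sinh^3v}-\frac1{\sinh^2v}-\frac13,\qquad g_3=\frac{3v-1}{3v^3}.
$$
Each $g_k$ has the same limit $\rho_k$ at all the poles of $w_k$. Namely, $\rho_1=0$ at $v=\infty$; $\rho_2=-1/3$ as $\mathrm{Re}\,v\to\pm\infty$; and $\rho_3=0$ at both $v=\infty$ and $v=1/3$.

Given $\eta>0$, choose $r_0<\delta$ such that $|g_k-\rho_k|<\eta$ on $\partial N_{r_0}$. For $r<r_0$, view $N_{r_0}\subset N_r$ as a subset of $X(s,r)$. When $r$ is small we have $|zg-\rho_k|<\eta$ on $\partial N_{r_0}$. By the maximum principle the same inequality holds on $X(s,r)\setminus N_{r_0}$.

On $N_{r_0}$, Lemma~\ref{lm:bound} and~\eqref{eq:sys} give $|zg|\leq C\max(1,r/d)$. The flat metric on $N_{r_0}$ is $r$ times a fixed metric, so the integral of $|zg-\rho_k|$ over $N_{r_0}$ is $O(r^2)$. As the total area is one, $|zV_3-\rho_k|\leq\eta+O(r^2)$. Thus $zV_3\to\rho_k$. \qed

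\begin{Remark}
The coefficient of $p\,\wp$ in $g$ was chosen to make $g_3(1/3)=g_3(\infty)$. With any other coefficient, the residue for $k=3$ would depend on how the area is divided among the three tori. It is the average of this area ratio over a component that calls for modular forms in \cite[\S12]{Ng25}.
\end{Remark}

\section{Siegel-Veech constants}\label{sec:SV}

\subsection*{Proof of Theorem~\ref{th:values}}
By Theorem~\ref{th:residue} and Proposition~\ref{prop:functions}, the constants of every component satisfy
$$
\frac4{15}c_1+\frac43c_2-\frac{64}3c_3=0,\qquad \frac25c_1+\frac{10}9c_2-20c_3=0,\qquad 1-\frac13c_2=0.
$$
The third equation gives $c_2=3$. The first two become $c_1=80c_3-15$ and $9c_1=450c_3-75$. Hence $c_3=2/9$ and $c_1=25/9$. \qed

\subsection*{Proof of Theorem~\ref{th:main}}
By Theorem~\ref{th:values}, all components of $\cE$ have the same constants. Sum Corollary~\ref{cor:mass} over the components, and use~\eqref{eq:mass}, \eqref{eq:vol13} and Proposition~\ref{prop:B2}. We obtain
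\begin{equation}\label{eq:final}
c_1\,\mu(\cE)=-5\chi_1,\qquad c_2\,\mu(\cE)=-3\chi_2,\qquad c_3\,\mu(\cE)=-\chi_3.
\end{equation}
Consequently
$$
\chi_2+9\chi_3=-\Big(\frac{c_2}3+9c_3\Big)\mu(\cE)=-3\mu(\cE).
$$
Substituting this value of $\mu(\cE)$ into~\eqref{eq:final} gives the three formulas. \qed

\begin{Remark}
Equation~\eqref{eq:final} also shows that $\chi_1:\chi_2:\chi_3=5:9:2$, as found in~\cite{Ng26}. For example, when $D=20$ the table in~\cite{Ng25} gives $\chi_1=-5/2$, $\chi_2=-3-5\cdot\frac3{10}=-9/2$ and $\chi_3=-1$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Bai07} M.~Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. \textbf{11} (2007), 1887--2073.

\bibitem{Bai10} M.~Bainbridge, \emph{Billiards in L-shaped tables with barriers}, Geom. Funct. Anal. \textbf{20} (2010), 299--356.

\bibitem{Dur83} P.~Duren, \emph{Univalent functions}, Grundlehren Math. Wiss. \textbf{259}, Springer, 1983.

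\bibitem{EKZ14} A.~Eskin, M.~Kontsevich, A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES \textbf{120} (2014), 207--333.

\bibitem{EM01} A.~Eskin, H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 443--478.

\bibitem{EMZ03} A.~Eskin, H.~Masur, A.~Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel-Veech constants}, Publ. Math. IH\'ES \textbf{97} (2003), 61--179.

\bibitem{EM18} A.~Eskin, M.~Mirzakhani, \emph{Invariant and stationary measures for the $\SL(2,\R)$ action on moduli space}, Publ. Math. IH\'ES \textbf{127} (2018), 95--324.

\bibitem{EMM15} A.~Eskin, M.~Mirzakhani, A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

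\bibitem{GP24} R.~Guti\'errez-Romo, A.~Pardo, \emph{Permutation of periodic points of Veech surfaces in $\mathcal H(2)$}, J. Mod. Dyn. \textbf{20} (2024).

\bibitem{KZ03} M.~Kontsevich, A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{LN16} E.~Lanneau, D.-M.~Nguyen, \emph{$\GL^+(2,\R)$-orbits in Prym eigenform loci}, Geom. Topol. \textbf{20} (2016), 1359--1426.

\bibitem{LN18} E.~Lanneau, D.-M.~Nguyen, \emph{Connected components of Prym eigenform loci in genus three}, Math. Ann. \textbf{371} (2018), 753--793; arXiv:1408.1064.

\bibitem{MT02} H.~Masur, S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of dynamical systems, Vol.~1A, North-Holland, 2002, 1015--1089.

\bibitem{McM05} C.~McMullen, \emph{Teichm\"uller curves in genus two: discriminant and spin}, Math. Ann. \textbf{333} (2005), 87--130.

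\bibitem{McM06} C.~McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. \textbf{133} (2006), 569--590.

\bibitem{Mo14} M.~M\"oller, \emph{Prym covers, theta functions and Kobayashi curves in Hilbert modular surfaces}, Amer. J. Math. \textbf{136} (2014), 995--1021.

\bibitem{Ng25} D.-M.~Nguyen, \emph{Intersection theory and Siegel-Veech constants for Prym eigenform loci in $\Omega\cM_3(2,2)^\odd$}, arXiv:2510.23333 (2025).

\bibitem{Ng26} D.-M.~Nguyen, \emph{Hilbert surfaces, modular forms, and Siegel-Veech constants}, arXiv:2602.19901 (2026).

\bibitem{Vee98} W.~Veech, \emph{Siegel measures}, Ann. of Math. \textbf{148} (1998), 895--944.

\end{thebibliography}

\end{document}
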